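\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cp}{\mathbb{C}_+}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\pv}{p.v.}

\title{Stationary states of L\'evy flights driven by Cauchy noise\\ in an arbitrary potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the stationary density of an overdamped particle driven by Cauchy noise in an arbitrary
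one-dimensional potential, under mild conditions that make the motion well defined. The closed
formula plays the role that the Boltzmann density plays for Gaussian noise. We also give a necessary
and sufficient condition for a stationary state to exist and prove convergence to it. The formula
shows exactly how the curvature of the potential produces the multimodal states seen in simulations.
For a polynomial potential of degree $2m$ the density is the reciprocal of a polynomial and has at
most $m$ modes, and this bound is attained by single-well potentials.
\end{abstract}

\section{Introduction}\label{sec:intro}

An overdamped particle driven by Gaussian white noise in a potential $V$ has a stationary density
proportional to $e^{-V/D}$, where $D$ is the noise intensity. This formula tells us when a
stationary state exists and where its maxima lie. It fails when the noise has a stable distribution
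of index $\alpha<2$, so that the particle performs a L\'evy flight. A potential that tends to infinity
may then fail to confine the particle \cite{DSC10}, and a single well may produce a density with
several maxima \cite{CD19,C03,C04}. No replacement for the Boltzmann formula has been available
for any $\alpha<2$; see \cite{HC26} for a recent statement of this difficulty.

Exact solutions are known for particular potentials. The harmonic potential \cite{JMF99} and the
infinite rectangular well \cite{DHH08} have been solved for all $\alpha$. For Cauchy noise,
$\alpha=1$, the Fourier transform gives the solution for quartic potentials \cite{C03,S13} and for
the even powers $x^{2m}$ \cite{DS07}. Other potentials have mostly been studied by simulation.
Chechkin et al.\ \cite{C04} conjectured that the modes lie at the points of maximal curvature of the
potential, and this rule was used in \cite{CD19,CCD19} to design single wells with three or more
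modes under Cauchy noise. As for existence, the threshold $c>2-\alpha$ for $V(x)=|x|^c$ was found in
\cite{DSC10}, and Lyapunov functions give sufficient conditions for general forces
\cite{Sandric16,Wang08}. The inverse problem, in which the density is prescribed and the force is
sought, has an explicit solution \cite{EK03,HMW21,KMS26}.

Here we solve the direct problem for Cauchy noise. We show that a stationary state exists if and
only if
\[
\int_{|x|>1}\arccot\bigl(\sgn(x)V'(x)\bigr)\,\frac{dx}{|x|}<\infty ,
\]
where $\arccot$ takes values in $(0,\pi)$, and we compute its density. No symmetry, convexity or
regular growth of $V$ is required. For a smooth potential that does not oscillate too much at
infinity, and noise of intensity $\sigma$, the density is
\[
p(x)=\frac{\sigma}{\pi\sqrt{\sigma^2+V'(x)^2}}\,
\exp\left(-\frac1\pi\int_\R\log|x-u|\,\frac{\sigma V''(u)}{\sigma^2+V'(u)^2}\,du\right).
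\]

The proof starts from the probability current through a level. We show that this current vanishes,
and that its vanishing prescribes the boundary argument of the Cauchy transform of the stationary
law. Recovering a holomorphic function from its argument is the classical method for singular
integral equations \cite{Musk}. The closest probabilistic work concerns planar Brownian motion with
oblique reflection, whose trace on the boundary of a half-plane is a Cauchy process with drift.
Harrison, Landau and Shepp \cite{HLS85} and Burdzy, Chen, Marshall and Ramanan \cite{BCMR17} express
its stationary density in a bounded domain through the same kind of holomorphic function, and Rogers
\cite{Rogers91} uses such functions in a wedge. On the line, with an unbounded force, one must also
decide whether a stationary state exists and whether a current can pass through infinity. The
resulting map from forces to densities is an instance of the Markov--Krein correspondence
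\cite{Kerov98}.

Section~\ref{sec:notation} collects the results that we quote. Section~\ref{ssec:general} proves the
existence criterion, the formula for the density and convergence, and Section~\ref{ssec:moments}
treats moments and weak noise. Section~\ref{sec:shape} is about the shape of the density: the role of
curvature is the subject of Section~\ref{ssec:curv}, polynomial potentials are solved in
Section~\ref{ssec:poly}, and Section~\ref{ssec:other} contains two explicit cases.
Section~\ref{sec:conclusions} summarizes the results.

\section{Notation and background}\label{sec:notation}

We write $z=x+iy$ for points of the upper half-plane $\Cp$, and $F(x+i0)$ for the limit of $F(x+iy)$
as $y\downarrow0$. The \emph{Poisson integral} of a finite signed measure $\nu$ and the
\emph{Hilbert transform} of a function $g$ are
\[
P_y\nu(x)=\frac1\pi\int_\R\frac{y\,\nu(du)}{(x-u)^2+y^2},\qquad
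Hg(x)=\frac1\pi\pv\int_\R\frac{g(u)}{x-u}\,du .
\]
We use $P_y$ for bounded functions as well. The \emph{Cauchy transform} of a probability measure
$\mu$ is
\[
G_\mu(z)=\int_\R\frac{\mu(du)}{z-u},\qquad z\in\Cp .
\]
Thus $\im G_\mu(x+iy)=-\pi P_y\mu(x)$. For $g\in C_c^\infty(\R)$, Fubini's theorem gives
\begin{equation}\label{e:re}
\int_\R g(x)\re G_\mu(x+iy)\,dx=-\pi\int_\R P_yHg\,d\mu\longrightarrow-\pi\int_\R Hg\,d\mu
\quad\text{as }y\downarrow0 .
\end{equation}
We need the following classical facts \cite{Akhiezer,Garnett,Musk}.
\begin{enumerate}
\item[(F1)] As $y\downarrow0$, $P_y\nu$ converges weakly to $\nu$, and almost everywhere to the
density of the absolutely continuous part of $\nu$. A bounded harmonic function on $\Cp$ is the
Poisson integral of its boundary values.
\item[(F2)] A holomorphic function $G$ on $\Cp$ is the Cauchy transform of a probability measure if
and only if $\im G<0$ and $iyG(iy)\to1$ as $y\to\infty$. In that case $G(x+i0)$ is finite and
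nonzero for almost every $x$, and $\{x:|G(x+i0)|>t\}$ has finite Lebesgue measure for each $t>0$.
\item[(F3)] If $\eta$ is bounded and $\int|\eta(u)|(1+|u|)^{-1}du<\infty$, then
$\int\eta(u)(z-u)^{-1}du$ has boundary values $\pi H\eta(x)-i\pi\eta(x)$ almost everywhere. It
extends continuously to each open interval on which $\eta$ is locally H\"older continuous.
\end{enumerate}

We also use three results from probability. The total variation norm is denoted by $\|\cdot\|$.

\begin{theorem}[Echeverr\'ia, see {\cite[Theorem 4.9.17]{EK86}}]\label{t:ech}
Let $\LL\colon C_c^\infty(\R)\to C_0(\R)$ be a linear operator satisfying the positive maximum
principle. If $\mu$ is a probability measure and $\int\LL f\,d\mu=0$ for all $f\in C_c^\infty(\R)$,
then the martingale problem for $\LL$ has a stationary solution with marginal law $\mu$.
\end{theorem}

\begin{theorem}[{\cite{KS15}}]\label{t:doob}
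Let $T$ be a Markov kernel on $\R$ with an invariant probability measure $\mu$. If $T(x,\cdot)$ and
$T(x',\cdot)$ are not mutually singular for any $x,x'$, then $\|T^n(x,\cdot)-\mu\|\to0$ for
$\mu$-almost every $x$.
\end{theorem}

\begin{theorem}[{\cite{CR90,FT89,Seth94}}]\label{t:dir}
Let $\rho$ be a probability measure with $\int\log(1+|u|)\rho(du)<\infty$. Let $Y_1,U_1,Y_2,U_2,\ldots$
be independent, with $Y_n$ of law $\rho$ and $U_n$ uniform on $(0,1)$. Then the series
\begin{equation}\label{e:stick}
S=\sum_{n=1}^\infty Y_nU_n\prod_{j<n}(1-U_j)
\end{equation}
converges almost surely, and $\E(z-S)^{-1}=\exp\bigl(-\int\log(z-u)\rho(du)\bigr)$ for $z\in\Cp$.
\end{theorem}

The variable $S$ is the mean of the Dirichlet process with parameter measure $\rho$.

\section{The Langevin equation with Cauchy noise}\label{sec:model}

\subsection{The general case}\label{ssec:general}

Let $C$ be the Cauchy process, so that $\E e^{ikC(t)}=e^{-t|k|}$, and let $\sigma>0$. The position
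of the particle solves
\begin{equation}\label{e:sde}
dX(t)=-V'(X(t))\,dt+\sigma\,dC(t).
\end{equation}
Throughout the paper $V\in C^1(\R)$, and we assume that there are constants $L_R$ and $L$ such that
\begin{equation}\label{a:V}
V'(x)+L_Rx\ \text{ is nondecreasing on }[-R,R]\text{ for each }R>0,\qquad
xV'(x)\ge-L(1+x^2).
\end{equation}
These conditions hold for every convex $V\in C^1$, and for every $V\in C^2$ whose outward force
grows at most linearly.

Equation \eqref{e:sde} can be solved path by path, since $Y=X-\sigma C$ satisfies
$Y'=-V'(Y+\sigma C)$. A local solution exists by Carath\'eodory's theorem, and it is unique by the
first condition in \eqref{a:V} and Gronwall's lemma. If $|\sigma C|\le M$ on a time interval, then
$|Y|'\le4L|Y|$ there whenever $|Y|\ge2M+2$, so the solution does not explode. Hence $X$ is a strong
Markov process. We denote its transition kernel by $T_t(x,\cdot)$. On $C_c^\infty(\R)$ its generator
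is
\[
\LL f=-\sigma\,(bf'+Hf'),\qquad\text{where}\quad b=V'/\sigma .
\]

The first step is to integrate the stationary equation once.

\begin{proposition}\label{p:flux}
A probability measure $\mu$ is invariant for $X$ if and only if there is a constant $J\in\R$ such that
\begin{equation}\label{e:flux}
\int_\R(bg+Hg)\,d\mu=J\int_\R g(x)\,dx\qquad\text{for all }g\in C_c^\infty(\R).
\end{equation}
\end{proposition}

\begin{proof}
The derivatives of test functions are exactly the test functions with integral zero. Therefore
\eqref{e:flux} holds for some $J$ if and only if $\int\LL f\,d\mu=0$ for all $f\in C_c^\infty(\R)$.
An invariant measure has this property by Dynkin's formula.

Conversely, if $\mu$ has this property, Theorem~\ref{t:ech} gives a stationary solution of the
martingale problem. Take $f_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty(\R)$ is even, nonincreasing on
$[0,\infty)$ and equal to $1$ near $0$. Then $f_n\to1$ and $\LL f_n\to0$ pointwise, and the functions
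$\LL f_n$ are uniformly bounded below by \eqref{a:V}. By \cite[Section 4.3]{EK86}, the solution has a
version with c\`adl\`ag paths in $\R$. Such a solution is a weak solution of \eqref{e:sde}
\cite{Kurtz11}. By pathwise uniqueness it has the law of $X$ started from $\mu$, so $\mu$ is invariant.
\end{proof}

If $\mu$ has a smooth density $p$, then \eqref{e:flux} reads $bp-Hp=J$, and $-\sigma J$ is the
probability current through each level. We now show that there is no current, without assuming any
regularity of $\mu$.

\begin{proposition}\label{p:bv}
Let $\mu$ be an invariant probability measure, and let $p$ be the density of its absolutely
continuous part. Then $J=0$ and
\begin{equation}\label{e:bv}
G_\mu(x+i0)=\pi p(x)\,(b(x)-i)\qquad\text{for almost every }x .
\end{equation}
\end{proposition}

\begin{proof}
By (F1), $\im G_\mu(x+i0)=-\pi p(x)$ almost everywhere. To find the real part, fix $R>0$ and
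$\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[-R-1,R+1]$. For $|x|\le R$ and $0<y\le1$ put
\[
k(u)=\frac1\pi\frac{y}{(x-u)^2+y^2},\qquad\text{so that}\qquad
Hk(u)=\frac1\pi\frac{u-x}{(x-u)^2+y^2}.
\]
Then $\re G_\mu(x+iy)=-\pi\int Hk\,d\mu$. The function $(1-\chi)k$ and its derivative have $L^2$ norm
$O(y)$. Since $H$ is an isometry of $L^2$ that commutes with differentiation, it follows that
$\sup|H((1-\chi)k)|=O(y)$. Applying \eqref{e:flux} to $g=\chi k$, we obtain
\[
\re G_\mu(x+iy)=\pi P_y\nu(x)+O(y),\qquad \nu(du)=\chi(u)\bigl(b(u)\mu(du)-J\,du\bigr).
\]
As $R$ is arbitrary, (F1) gives
\[
\re G_\mu(x+i0)=\pi\bigl(b(x)p(x)-J\bigr)\qquad\text{for almost every }x .
\]

Suppose that $J\ne0$. By (F2), we have $|bp-J|\le|J|/2$ outside a set $N$ of finite Lebesgue
measure. By \eqref{a:V}, there is $c>0$ such that $-\sgn(x)b(x)\le c|x|$ for $|x|\ge1$. If $J<0$, then
\[
|J|/2\le-b(x)p(x)\le cx\,p(x)\qquad\text{for }x\in[1,\infty)\setminus N,
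\]
which contradicts the integrability of $p$. If $J>0$, the same argument applies on $(-\infty,-1]$.
Hence $J=0$, and \eqref{e:bv} follows.
\end{proof}

Equation \eqref{e:bv} determines the argument of $G_\mu$ on the real line in terms of the force
alone. Define
\begin{equation}\label{e:eta}
\theta(x)=\arccot\frac{V'(x)}{\sigma}\in(0,\pi),\qquad
\eta(x)=\frac{\theta(x)}{\pi}-1_{(-\infty,0)}(x).
\end{equation}
Then $b-i=e^{-i\theta}/\sin\theta$ and $x\eta(x)\ge0$. Since $\pi P_y1_{(-\infty,0)}(x)=\arg z$, we
also have
\begin{equation}\label{e:arg}
\pi P_y\eta(x)=P_y\theta(x)-\arg z .
\end{equation}
Our criterion is
\begin{equation}\label{e:crit}
\int_{|x|>1}\arccot\bigl(\sgn(x)V'(x)\bigr)\,\frac{dx}{|x|}<\infty .
\end{equation}
We have $\pi|\eta(x)|=\arccot(\sgn(x)V'(x)/\sigma)$ for $x\neq 0$, and the ratio
$\arccot(t/\sigma)/\arccot t$ is bounded above and below by positive constants. Thus, for every
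$\sigma>0$, condition \eqref{e:crit} is equivalent to $\int|\eta(u)|(1+|u|)^{-1}du<\infty$. When it
holds we put
\begin{equation}\label{e:G}
G(z)=\frac1z\exp\left(\int_\R\frac{\eta(u)}{z-u}\,du\right),\qquad z\in\Cp .
\end{equation}

\begin{proposition}\label{p:nec}
If $\mu$ is an invariant probability measure, then \eqref{e:crit} holds and $G_\mu=G$.
\end{proposition}

\begin{proof}
The function $\arg G_\mu$ is harmonic with values in $(-\pi,0)$. By \eqref{e:bv} and (F2), its
boundary values are $-\theta$ almost everywhere, so $\arg G_\mu(z)=-P_y\theta(x)$ by (F1). Since
$\eta$ is bounded, the integral
\[
\Lambda(z)=\int_\R\eta(u)\left(\frac1{z-u}+\frac{u}{1+u^2}\right)du
\]
defines a holomorphic function on $\Cp$. By \eqref{e:arg}, $\im\Lambda(z)=\arg z+\arg G_\mu(z)$.
Therefore $zG_\mu(z)=ce^{\Lambda(z)}$ for some $c>0$, and
\[
\log|iyG_\mu(iy)|=\log c+\int_\R u\eta(u)\left(\frac1{1+u^2}-\frac1{y^2+u^2}\right)du .
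\]
The left side tends to $0$ as $y\to\infty$. Because $u\eta(u)\ge0$, monotone convergence gives
\[
\int_\R\frac{u\eta(u)}{1+u^2}\,du=-\log c<\infty .
\]
This proves \eqref{e:crit}, and substituting the value of $c$ gives $G_\mu=G$.
\end{proof}

The converse holds as well.

\begin{proposition}\label{p:suf}
If \eqref{e:crit} holds, then $G$ is the Cauchy transform of an absolutely continuous invariant
probability measure. If in addition $V'$ is locally H\"older continuous, then $G$ extends to a
continuous function without zeros on $\Cp\cup\R$.
\end{proposition}

\begin{proof}
By \eqref{e:arg}, $\arg G(z)=-P_y\theta(x)\in(-\pi,0)$, and $iyG(iy)\to1$ by dominated convergence.
By (F2), $G=G_\mu$ for a probability measure $\mu$. Moreover,
\[
\re G(x+iy)=\pi\cot\bigl(P_y\theta(x)\bigr)\,P_y\mu(x).
\]
As $y\downarrow0$, the cotangent converges to $b$ locally uniformly, because $\theta$ is continuous
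with values in $(0,\pi)$, while $P_y\mu$ converges weakly to $\mu$. Comparing with \eqref{e:re}, we
obtain \eqref{e:flux} with $J=0$. Hence $\mu$ is invariant.

Fix $R>0$ and choose $\delta>0$ such that $\delta\le\theta\le\pi-\delta$ on $[-2R,2R]$. Let
\[
F(z)=\exp\left(\frac1\pi\int_{-2R}^{2R}\frac{\theta(u)-\pi/2}{z-u}\,du\right).
\]
The imaginary part of $\log(G/F)$ is the Poisson integral of a bounded function that equals $-\pi/2$
on $(-2R,2R)$. By the reflection principle, $\log(G/F)$ extends holomorphically across this interval.
In particular, $G/F$ is bounded for $|x|\le R$, $0<y\le1$.

We have $|\arg F|\le\pi/2-\delta$. Choose $r>1$ with $r(\pi/2-\delta)<\pi/2$. Then $|F|^r$ is at most
a constant multiple of the positive harmonic function $v=\re F^r$, and
\[
\int_\R\frac{v(x+iy)}{1+x^2}\,dx\le\pi v\bigl(i(1+y)\bigr).
\]
Thus the functions $P_y\mu$, $0<y\le1$, are bounded in $L^r(-R,R)$, and their weak limit $\mu$ is
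absolutely continuous on $(-R,R)$. If $V'$ is locally H\"older continuous, then $\log F$ extends
continuously to $(-2R,2R)$ by (F3), and hence so does $\log G$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{t:main}
Assume \eqref{a:V}. The process \eqref{e:sde} has an invariant probability measure if and only if
\eqref{e:crit} holds. In that case the invariant probability measure $\mu$ is unique, it has the
density
\begin{equation}\label{e:main}
p(x)=\frac{\sigma}{\pi|x|\sqrt{\sigma^2+V'(x)^2}}\,
\exp\left(\pv\int_\R\frac{\eta(u)}{x-u}\,du\right),
\end{equation}
with $\eta$ given by \eqref{e:eta}, and
\[
\lim_{t\to\infty}\|T_t(x,\cdot)-\mu\|=0\qquad\text{for every }x\in\R .
\]
If $V'$ is locally H\"older continuous, then $p$ has a continuous and strictly positive version.
\end{theorem}

\begin{proof}
Propositions~\ref{p:nec} and~\ref{p:suf} give the criterion, uniqueness and the last assertion.
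Formula \eqref{e:main} follows from $p(x)=\pi^{-1}|G(x+i0)|\sin\theta(x)$ and (F3). It shows that
$\mu$ is equivalent to Lebesgue measure.

To prove convergence, let $\tau$ be the time of the first jump of $\sigma C$ of modulus greater than
$1$. The size of this jump has density $h(w)=1_{\{|w|>1\}}/(2w^2)$ and is independent of $\tau$ and
of the path before $\tau$. Let $X^x$ and $X^{x'}$ start from $x$ and $x'$ and be driven by the same
noise. The laws of $(\tau,X^x(\tau))$ and $(\tau,X^{x'}(\tau))$ both dominate the nonzero measure
\[
\E\Bigl[\min\bigl\{h(w-X^x(\tau-)),\,h(w-X^{x'}(\tau-))\bigr\};\ \tau\in ds\Bigr]\,dw,\qquad 0<s<1 .
\]
By the strong Markov property, $T_1(x,\cdot)$ and $T_1(x',\cdot)$ are not mutually singular. Since
$\|T_t(x,\cdot)-\mu\|$ is nonincreasing in $t$, Theorem~\ref{t:doob} shows that it tends to $0$ for
Lebesgue almost every $x$. For an arbitrary $x$,
\[
\|T_t(x,\cdot)-\mu\|\le2\Pr(\tau>t)+\E\bigl[\|T_{t-\tau}(X^x(\tau),\cdot)-\mu\|;\ \tau\le t\bigr].
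\]
The variable $X^x(\tau)$ has a density, so the right side tends to $0$ by dominated convergence.
\end{proof}

\begin{example}[The confinement threshold]
For $V(x)=|x|^c/c$ with $c>1$, condition \eqref{e:crit} holds, while it fails whenever $V'$ is
bounded. This agrees with the threshold in \cite{DSC10}. Between these cases, if
$V'(x)=\sgn(x)(\log|x|)^\beta$ for large $|x|$, a stationary state exists if and only if $\beta>1$.
\end{example}

\begin{example}[Growth of the potential does not decide confinement]\label{ex:growth}
Let $V$ be smooth, even and nondecreasing on $[0,\infty)$, with $V'\le1$ on each interval
$[2n,2n+1]$, $n\ge1$. Then \eqref{e:crit} fails, although $V$ can grow as fast as we like.

In the other direction, let $I_n=[2^n,2^n(1+n^{-2})]$ for $n\ge2$. Take $V$ smooth and even, with
$-x\le V'(x)\le\sqrt x$ for $x\ge1$. Suppose that $V'(x)=\sqrt x$ for $x\ge1$ outside the intervals
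$I_n$, and that $V'(x)=-x$ on the middle third of each $I_n$. Condition \eqref{e:crit} holds because
$\sum\log(1+n^{-2})<\infty$. The potential drops by at least $4^n/(3n^2)$ on the middle third of
$I_n$, whereas its total increase up to $2^{n+1}$ is $O(2^{3n/2})$. Thus a stationary state exists
even though $V(x)\to-\infty$ as $|x|\to\infty$.
\end{example}

\subsection{Moments and weak noise}\label{ssec:moments}

The first two moments can be read off from the behavior of $G$ at infinity.

\begin{corollary}\label{c:var}
Assume \eqref{a:V} and \eqref{e:crit}. The stationary law has finite variance if and only if
$\int u\eta(u)\,du<\infty$. Its mean and variance are then
\[
\int_\R\eta(u)\,du\qquad\text{and}\qquad
\int_\R u\eta(u)\,du-\frac12\left(\int_\R\eta(u)\,du\right)^2 .
\]
\end{corollary}

\begin{proof}
Let $Z$ have law $\mu$, and put $w(y)=iyG(iy)=\E(1+iZ/y)^{-1}$. By \eqref{e:G},
\[
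\log w(y)=-\int_\R\frac{u\eta(u)}{u^2+y^2}\,du-i\int_\R\frac{y\,\eta(u)}{u^2+y^2}\,du .
\]
Since $w(y)\to1$, monotone convergence shows that $y^2(1-|w(y)|^2)\to2\int u\eta(u)\,du\in[0,\infty]$.
By Jensen's inequality,
\[
y^2\bigl(1-|w(y)|^2\bigr)\ge\E\frac{Z^2}{1+Z^2/y^2},
\]
so the limit is infinite if $\E Z^2=\infty$. If $\E Z^2<\infty$, then
$w(y)=1-iy^{-1}\E Z-y^{-2}\E Z^2+o(y^{-2})$, and the limit equals $2\E Z^2-(\E Z)^2$. Comparing the
imaginary parts of $y\log w(y)$ gives $\E Z=\int\eta(u)\,du$.
\end{proof}

\begin{example}[Weak noise in several wells]
Assume \eqref{e:crit}, and suppose that $V'$ vanishes only at points
$m_1<s_1<m_2<\cdots<s_{n-1}<m_n$, where the $m_k$ are local minima of $V$ and the $s_j$ are local
maxima. As $\sigma\to0$, the function $\eta$ converges almost everywhere to
$1_{\{V'<0\}}-1_{(-\infty,0)}$. For $\sigma\le1$, $|\eta|$ is at most twice its value at $\sigma=1$.
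Hence $G(z)\to\prod_j(z-s_j)/\prod_k(z-m_k)$, and the stationary law converges weakly to
\[
\sum_{k=1}^n\frac{\prod_{j}(m_k-s_j)}{\prod_{l\ne k}(m_k-m_l)}\ \delta_{m_k}.
\]
The weights do not depend on the depths of the wells, in agreement with the limiting Markov chain of
Imkeller and Pavlyukevich \cite{IP08}. They form Kerov's transition measure \cite{Kerov98} for the two
interlacing sequences.
\end{example}

\section{The shape of the stationary density}\label{sec:shape}

By a \emph{mode} we mean a local maximum of the continuous version of $p$.

\subsection{Curvature and convex potentials}\label{ssec:curv}

If $\theta$ has bounded variation, define the signed measure $\rho=-d\theta/\pi$. For $V\in C^2$ it
has the density
\begin{equation}\label{e:rho}
\rho(x)=\frac1\pi\,\frac{\sigma V''(x)}{\sigma^2+V'(x)^2}.
\end{equation}
Geometrically, $\pi\rho(x)\,dx$ is the curvature of the graph of $V/\sigma$ multiplied by the element
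of arc length. Consider the condition
\begin{equation}\label{a:log}
\lim_{x\to\pm\infty}V'(x)=\pm\infty,\qquad\int_\R\log(2+|u|)\,|\rho|(du)<\infty .
\end{equation}
Under \eqref{a:log}, $\rho$ has total mass $1$, and $\eta(u)$ equals $\rho((u,\infty))$ for $u>0$ and
$-\rho((-\infty,u])$ for $u<0$. Fubini's theorem then shows that \eqref{e:crit} holds and that
\[
\int_\R\frac{\eta(u)}{z-u}\,du=\int_\R\int_0^v\frac{du}{z-u}\,\rho(dv)
=\log z-\int_\R\log(z-v)\,\rho(dv).
\]
Consequently,
\begin{equation}\label{e:MK}
G(z)=\exp\left(-\int_\R\log(z-u)\,\rho(du)\right).
\end{equation}
Letting $y\downarrow0$ in \eqref{e:MK} gives the formula announced in the introduction.

\begin{corollary}\label{c:curv}
If $V\in C^2$ satisfies \eqref{a:log}, then the stationary density is
\begin{equation}\label{e:curv}
p(x)=\frac{\sigma}{\pi\sqrt{\sigma^2+V'(x)^2}}\,\exp\left(-\int_\R\log|x-u|\,\rho(u)\,du\right).
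\end{equation}
\end{corollary}

\begin{remark}[Location of the modes]\label{r:modes}
If also $V\in C^3$, differentiating \eqref{e:curv} gives $p'/p=-\pi(b\rho+H\rho)$. The critical
points of $p$ are therefore the solutions of
\[
V'(x)\rho(x)+\sigma H\rho(x)=0 .
\]
This is the exact relation between modes and curvature. Curvature enters \eqref{e:curv} through its
logarithmic potential, so a sharp convex bend creates a peak nearby, as observed in
\cite{CD19,C04,CCD19}. In general the modes differ from the maxima of the curvature both in position
and in number; see Example~\ref{ex:quartic}.
\end{remark}

For convex potentials the stationary state has a probabilistic representation.

\begin{corollary}\label{c:convex}
Let $V\in C^1$ be convex. A stationary state exists if and only if \eqref{a:log} holds. It is then
the law of the series \eqref{e:stick} with $Y_n=(V')^{-1}(\sigma C_n)$, where the $C_n$ are
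independent standard Cauchy variables. Its variance is finite if and only if that of $Y_1$ is, and
then its mean is $\E Y_1$ and its variance is $\frac12\operatorname{Var}Y_1$.
\end{corollary}

\begin{proof}
As $V'$ is nondecreasing, \eqref{e:crit} forces $V'(x)\to\pm\infty$ as $x\to\pm\infty$. The measure
$\rho$ is positive, so \eqref{e:crit} and \eqref{a:log} are equivalent by Tonelli's theorem. The
inverse $(V')^{-1}$ is single-valued outside a countable set, and
\[
\Pr(Y_1\le x)=\Pr(\sigma C_1\le V'(x))=1-\theta(x)/\pi .
\]
Thus $Y_1$ has law $\rho$, and the representation follows from \eqref{e:MK} and
Theorem~\ref{t:dir}. The moments follow from Corollary~\ref{c:var}, since
$\int u\eta(u)\,du=\frac12\E Y_1^2$ and, when this is finite, $\int\eta(u)\,du=\E Y_1$.
\end{proof}

\begin{example}[Power potentials]
Let $V(x)=|x|^c/c$ with real $c>1$. Then $Y_1=\sgn(C_1)|\sigma C_1|^{1/(c-1)}$. Since
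$\E|C_1|^s=1/\cos(\pi s/2)$ for $0<s<1$, the stationary variance is finite exactly when $c>3$, and it
equals
\[
\frac{\sigma^{2/(c-1)}}{2\cos\bigl(\pi/(c-1)\bigr)} .
\]
\end{example}

\begin{example}[Convex wells with many modes]
Let $a_1<\cdots<a_n$, and let $\rho_\varepsilon$ be the average of the normal densities with means
$a_j$ and variance $\varepsilon^2$. Denote its distribution function by $\Phi_\varepsilon$ and set
$V'=-\sigma\cot(\pi\Phi_\varepsilon)$. Then $V$ is real analytic and strictly convex, and
$\rho=\rho_\varepsilon$. By \eqref{e:curv},
\[
p(x)=\frac{\sin(\pi\Phi_\varepsilon(x))}{\pi}\exp\left(-\int_\R\log|x-u|\,\rho_\varepsilon(u)\,du\right).
\]
As $\varepsilon\to0$ we have $\Phi_\varepsilon(a_j)\to(j-\frac12)/n$, so $p(a_j)\to\infty$, while
$p(x)$ stays bounded at every other fixed point $x$. Hence, for small $\varepsilon$, there is a mode
near each $a_j$.
\end{example}

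\subsection{Polynomial potentials}\label{ssec:poly}

In explicit cases it is easier to exhibit $G$ than to evaluate \eqref{e:G}.

\begin{proposition}\label{p:ver}
Assume \eqref{a:V}. Let $F$ be continuous on $\Cp\cup\R$ and holomorphic in $\Cp$, with $zF(z)\to1$
as $z\to\infty$. If $F(x)=\pi q(x)(b(x)-i)$ on $\R$ with $q>0$, then $q$ is the stationary density.
\end{proposition}

\begin{proof}
By the maximum principle, $\im F<0$ in $\Cp$. By (F2) and (F1), $F$ is the Cauchy transform of the
probability measure $q(x)\,dx$. Since $\re F=\pi bq$ on $\R$, relation \eqref{e:re} gives
\eqref{e:flux} with $J=0$.
\end{proof}

\begin{theorem}\label{t:poly}
Let $V$ be a polynomial of degree $2m\ge2$ whose derivative has leading coefficient $\kappa>0$. The
equation $V'(z)=i\sigma$ has exactly $m$ roots $z_1,\ldots,z_m$ in $\Cp$, counted with multiplicity,
and the stationary density is
\begin{equation}\label{e:poly}
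p(x)=\frac{\sigma}{\pi\kappa}\prod_{k=1}^m\frac1{|x-z_k|^2}.
\end{equation}
It has at most $m$ modes. For every $m$ and $\sigma$ this bound is attained by a potential of degree
$2m$ with only one critical point.
\end{theorem}

\begin{proof}
As $x$ runs through $\R$, the point $V'(x)-i\sigma$ stays in the lower half-plane and its argument
passes from $-\pi$ to $0$. Each root in $\Cp$ contributes $\pi$ to this change, and each root in the
lower half-plane contributes $-\pi$. There are $2m-1$ roots, so $m$ of them lie in $\Cp$. The function
\[
F(z)=\frac{V'(z)-i\sigma}{\kappa\,Q(z)},\qquad Q(z)=\prod_{k=1}^m(z-z_k)(z-\bar z_k),
\]
has only removable singularities in $\Cp\cup\R$ and satisfies $zF(z)\to1$. Proposition~\ref{p:ver}
gives \eqref{e:poly}. The modes of $p$ are the local minima of $Q$, and a polynomial of degree $2m$
has at most $m$ local minima.

For sharpness, take distinct real numbers $a_1,\ldots,a_m$ and let
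\[
V'(x)=\kappa\,(x-a_1)\prod_{j=2}^m\bigl((x-a_j)^2+\kappa^{-2}\bigr).
\]
The only critical point of $V$ is $a_1$. As $\kappa\to\infty$, locally uniformly in $w\in\mathbb C$,
\[
V'(a_1+w/\kappa)\to c_1w,\qquad V'(a_j+w/\sqrt\kappa)\to c_jw^2\quad(j\ge2),
\]
where $c_1>0$ and the other $c_j$ are real and nonzero. Each of the equations $c_1w=i\sigma$ and
$c_jw^2=i\sigma$ has a root in $\Cp$. By Hurwitz's theorem, the roots $z_k$ can be numbered so that
$z_k\to a_k$. Then $Q(x)\to\prod_k(x-a_k)^2$ locally uniformly, so for large $\kappa$ the polynomial
$Q$ has a local minimum near each $a_k$.
\end{proof}

\begin{remark}
Every probability density of the form $1/Q$, with $Q$ a positive polynomial of degree $2m$, arises in
this way. By the residue theorem, its Cauchy transform $F$ is a rational function for which $QF/\pi$
is a polynomial. On $\R$ this polynomial has imaginary part $-1$, and since $zF(z)\to1$ it has degree
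$2m-1$ and a positive leading coefficient. Proposition~\ref{p:ver} applies with
$V'=\sigma\re(QF/\pi)$.
\end{remark}

\subsection{Two explicit cases}\label{ssec:other}

We take $\sigma=1$ in both examples. The first recovers known formulas and tests the curvature rule.

\begin{example}[Quartic potentials]\label{ex:quartic}
Let $V(x)=ax^2/2+x^4/4$ with $a\in\R$, and let $t>0$ be the solution of $t^2-1/t=a$. Then
$z^3+az-i=(z+it)(z^2-itz-1/t)$, so \eqref{e:poly} becomes
\[
p(x)=\frac1{\pi\bigl((x^2-1/t)^2+t^2x^2\bigr)} .
\]
This density is bimodal exactly when $t^3<2$, that is, when $a<2^{-1/3}\approx0.794$, in agreement
with \cite{C03}. The case $a<0$ was studied in \cite{S13}.

The curvature of the graph of $V$ is $(a+3x^2)(1+(ax+x^3)^2)^{-3/2}$. For $a=0$ it is maximal at
$\pm(2/7)^{1/6}\approx\pm0.812$, whereas the modes are at $\pm2^{-1/2}\approx\pm0.707$. For
$2^{-1/3}\le a<2^{1/3}$ the curvature has a strict local minimum at $0$, and hence at least two
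maxima, but $p$ is unimodal.
\end{example}

\begin{example}[Exponential walls]
Let $V(x)=\cosh x$ and
\[
F(z)=\frac1{2\pi i}\,\frac{\Gamma\bigl(\frac14-\frac{iz}{2\pi}\bigr)^2}{\Gamma\bigl(\frac34-\frac{iz}{2\pi}\bigr)^2}.
\]
By Stirling's formula, $zF(z)\to1$ in $\Cp\cup\R$. The reflection formula and the identity
$2\sin^2(\frac\pi4+\frac{ix}2)=1+i\sinh x$ give
\[
F(x)=\frac{1}{4\pi^3}\Bigl|\Gamma\Bigl(\frac14+\frac{ix}{2\pi}\Bigr)\Bigr|^4(\sinh x-i),\qquad x\in\R .
\]
By Proposition~\ref{p:ver}, the stationary density is
\[
p(x)=\frac1{4\pi^4}\Bigl|\Gamma\Bigl(\frac14+\frac{ix}{2\pi}\Bigr)\Bigr|^4 .
\]
\end{example}

\section{Conclusions and summary}\label{sec:conclusions}

Theorem~\ref{t:main} solves the stationary problem for the one-dimensional Langevin equation with
Cauchy noise. A single integral test decides whether a stationary state exists, formula
\eqref{e:main} gives its density, and the law of the process converges to it from every starting
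point. Example~\ref{ex:growth} shows that the test cannot be replaced by a condition on the growth of
the potential. Corollary~\ref{c:curv} and Remark~\ref{r:modes} turn the empirical connection between
modes and curvature into an identity, and Corollary~\ref{c:convex} identifies the stationary states
of convex potentials as means of Dirichlet processes. Theorem~\ref{t:poly} reduces the polynomial
case to one algebraic equation and gives the largest possible number of modes.

The method relies on the fact that, for Cauchy noise, the current carried by the jumps is the Hilbert
transform of the density. For stable noise of index $\alpha\in(0,2)$ with $\alpha\ne1$ this is no
longer true, and we do not obtain a formula in that case.

\end{document}
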